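\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}
{\XXint\textstyle\scriptstyle{#1}}
{\XXint\scriptstyle\scriptscriptstyle{#1}}
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\dx}{\, \mathrm{d}x}
\newcommand{\dz}{\, \mathrm{d}z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\BV}{BV}

\title[Poincar\'e inequality for the maximal function]{A short proof of the Poincar\'e inequality for the maximal function}
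\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B25, 46E35, 42B35}
\keywords{Maximal function, Poincar\'e inequality, sharp maximal function, BMO}

\begin{document}

\begin{abstract}
We give a short proof of Saari's theorem on the preservation of generalized Poincar\'e inequalities by the Hardy--Littlewood maximal operator. Apart from elementary integration theory, it uses only the $L^{2}$ bound for that operator. No self-improvement theorem, Whitney decomposition or chain of cubes is needed, and one argument covers the centred and the non-centred case. The resulting constant has the optimal order of growth as the smoothness parameter tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood maximal operator $M$ preserves several kinds of regularity. Kinnunen \cite{Kinnunen1997} showed this for the Sobolev spaces $W^{1,p}(\Rn)$ with $p>1$. The result for $\BMO$ is due to Bennett, DeVore and Sharpley \cite{BDS1981} and was sharpened by Bennett \cite{Bennett1982}. For H\"older spaces, see Buckley \cite{Buckley1999}.

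Saari \cite{Saari2019} found a common source for these results. He proved that if $u \geq 0$ has a locally integrable maximal function and satisfies
\[ \dashint_{Q} |u-u_Q| \dx \lesssim \diam(Q)^{\alpha} \frac{\mu(Q)}{|Q|} \]
on all cubes, then
\[ \dashint_{Q} |Mu-(Mu)_Q| \dx \lesssim_{\alpha} \diam(Q)^{\alpha} \inf_{z \in Q} M\mu(z). \]
Here $\mu$ is any locally finite measure if $0<\alpha\leq 1$, and it is the Lebesgue measure if $\alpha=0$.

As in \cite{BDS1981}, the proof in \cite{Saari2019} treats separately the averages over cubes smaller than $Q$ and those over larger cubes. The small cubes are handled by first raising the integrability of $u$, with the theorem of Franchi, P\'erez and Wheeden \cite{FPW1998} when $\alpha>0$ and with the John--Nirenberg inequality when $\alpha=0$. For the large cubes, two constructions, one for each version of $M$, lead to an integral over an annulus. That integral is estimated along chains of Whitney cubes.

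We do not know of a later proof of the whole theorem, and the closest subsequent works also rely on self-improvement. P\'erez, Picon, Saari and Sousa \cite{PPSS2018} use it for the small scales of maximal operators with smooth kernels. Karagulyan \cite{Karagulyan2025} bounds a median type oscillation of very general maximal functions by a sharp function, and he passes to mean oscillations in the $\BMO$ case through a theorem of John--Nirenberg type.

The purpose of this note is to prove Saari's theorem, stated in a slightly stronger form as Theorem \ref{thm:main}, without any of this machinery. We keep the division into small and large cubes and replace the argument in both parts. An average over a small cube is bounded by a mean oscillation plus the square of an average of a square root. The square root of an integrable function is already in $L^{2}$, so there is no integrability to improve. A large cube is compared with a translate of itself, and the error is estimated by cutting it into equal pieces of about the size of $Q$. The first device is a variant of an inequality of Lerner \cite{Lerner2010}. The second follows the use of translations in \cite{Kinnunen1997} and in the work of Haj\l{}asz and Onninen \cite{HO2004}. Neither step involves $\alpha$ or $\mu$. The hypothesis enters only at the end, through one application of Tonelli's theorem.

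Section 2 fixes the notation and records the inequality with square roots. The theorem is proved in Section 3, where we also discuss its constant and some extensions. Section 4 treats the fractional maximal function.

\section{Notation and preliminaries}

We work in $\Rn$ with $n \geq 1$ and write $|x|_\infty = \max_i |x_i|$. From now on, the constants denoted by $C$ or hidden in $\lesssim$ depend only on $n$. Cubes are open and axis-parallel. The side length of $Q$ is $\ell(Q)$, and $\lambda Q$ is the concentric cube of side length $\lambda \ell(Q)$. The mean value of $f$ over a set $E$ is written $f_E$ or $\dashint_E f \dx$.

Let $\mathcal{Q}(x)$ be either the family of all cubes centred at $x$ or the family of all cubes containing $x$. The two choices give the centred and the non-centred maximal functions
\[ Mf(x) = \sup_{P \in \mathcal{Q}(x)} \dashint_P |f| \dz, \qquad M\mu(x) = \sup_{P \in \mathcal{Q}(x)} \frac{\mu(P)}{|P|}. \]
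Everything below applies to both. The one result we quote is the Hardy--Littlewood maximal theorem in $L^{2}$ (see \cite[Chapter I]{Stein1970}),
\begin{equation}
\label{eq:HL}
\int_{\Rn} (Mf)^{2} \dx \lesssim \int_{\Rn} f^{2} \dx .
\end{equation}
We also use the truncated sharp maximal function
\[ M^{\sharp}_{\rho} f(x) = \sup \left\{ \dashint_P |f-f_P| \dz : P \text{ is a cube},\ x \in P,\ \ell(P) \leq \rho \right\}. \]
The functions $Mf$ and $M^{\sharp}_{\rho} f$ are lower semicontinuous, hence measurable.

\begin{definition}
Let $\alpha \geq 0$, $K>0$, and let $\mu$ be a locally finite positive Borel measure. A function $u \in L^{1}_{loc}(\Rn)$ satisfies the \emph{$(\alpha,\mu)$-Poincar\'e inequality with constant $K$} if
\begin{equation}
\label{eq:poincare}
\dashint_{P} |u-u_P| \dx \leq K \diam(P)^{\alpha} \frac{\mu(P)}{|P|} \quad \text{for every cube } P.
\end{equation}
\end{definition}

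The next lemma takes the place of the self-improvement theorems. We claim no novelty for it. Bounds of this kind, with a median instead of the last term, appear in Lerner's work on the Fefferman--Stein inequality; see \cite{Lerner2010}.

\begin{lemma}
\label{lemma:root}
If $0<|E|<\infty$ and $f \in L^{1}(E)$, then
\[ |f_E| \leq 2 \dashint_E |f-f_E| \dx + 2 \left( \dashint_E |f|^{1/2} \dx \right)^{2}. \]
\end{lemma}

\begin{proof}
Average the inequality $|f_E|^{1/2} \leq |f-f_E|^{1/2} + |f|^{1/2}$ over $E$ and apply the Cauchy--Schwarz inequality to the first term on the right. Then square, using $(a+b)^{2} \leq 2a^{2}+2b^{2}$.
\end{proof}

\section{Poincar\'e inequality for the maximal function}

Inequality \eqref{eq:main} below is Theorem 3.1 of \cite{Saari2019}. As in \cite{Bennett1982} and \cite{PPSS2018}, it is convenient to measure the oscillation of $Mu$ from its infimum, since it then suffices to compare each average of $u$ with $Mu(y)$ at one fixed point $y$.

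\begin{theorem}
\label{thm:main}
Let $M$ be the centred or the non-centred maximal operator, and let $u \geq 0$ satisfy the $(\alpha,\mu)$-Poincar\'e inequality with constant $K$. Assume that one of the following holds:
\begin{itemize}
\item $\alpha = 0$ and $\mu$ is the Lebesgue measure, in which case we set $c_\alpha = 1$;
\item $0 < \alpha \leq 1$, in which case we set $c_\alpha = 1/\alpha$.
\end{itemize}
Then every cube $Q$ satisfies
\begin{equation}
\label{eq:lower}
\dashint_Q Mu \dx \leq \inf_{Q} Mu + C c_\alpha K \diam(Q)^{\alpha} \sup_{S \supset Q} \frac{\mu(S)}{|S|},
\end{equation}
where $S$ ranges over cubes. In particular, if $Mu \in L^{1}_{loc}(\Rn)$, then
\begin{equation}
\label{eq:main}
\dashint_{Q} |Mu-(Mu)_Q| \dx \leq C c_\alpha K \diam(Q)^{\alpha} \inf_{z \in Q} M\mu(z).
\end{equation}
\end{theorem}

\begin{proof}
Fix a cube $Q$ and a point $y \in Q$. Put $r = \ell(Q)$ and $g = M^{\sharp}_{4r} u$. If $R \subset R^{*}$ are cubes with $\ell(R) \geq r$ and $\ell(R^{*}) = 4r$, then the mean oscillation of $u$ over $R^{*}$ is a lower bound for $g$ on $R$. Hence
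\begin{equation}
\label{eq:basic}
\int_{R^{*}} |u-u_{R^{*}}| \dz \leq 4^{n} \int_R g \dz .
\end{equation}
Now let $x \in Q$ and $P \in \mathcal{Q}(x)$. We compare $u_P$ with the average over a cube from $\mathcal{Q}(y)$.

\subsection{Local part}
Suppose that $\ell(P) \leq r$. The cube $Q^{*}$ with centre $y$ and side length $4r$ contains both $P$ and $Q$. Set $v = 1_{Q^{*}} |u-u_{Q^{*}}|^{1/2}$. Lemma \ref{lemma:root}, applied to $u-u_{Q^{*}}$ on $P$, gives
\begin{equation}
\label{eq:local}
u_P \leq u_{Q^{*}} + 2g(x) + 2 (Mv(x))^{2}.
\end{equation}
The function $v$ does not depend on $x$ or $P$. By \eqref{eq:HL} and \eqref{eq:basic},
\begin{equation}
\label{eq:v}
\int_Q (Mv)^{2} \dz \lesssim \int_{Q^{*}} |u-u_{Q^{*}}| \dz \lesssim \int_Q g \dz .
\end{equation}

\subsection{Non-local part}
Suppose that $\ell(P) > r$, and let $h = y-x$. Then $|h|_\infty < r$ and $P+h \in \mathcal{Q}(y)$. Cut $P$ into $\lfloor \ell(P)/r \rfloor^{n}$ congruent cubes $R$, so that $r \leq \ell(R) < 2r$. Both $R$ and $R+h$ lie in the cube $R^{*}$ of side length $4r$ concentric with $R$. By \eqref{eq:basic},
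\begin{equation}
\label{eq:shift}
\int_R |u(z)-u(z+h)| \dz \leq 2 \int_{R^{*}} |u-u_{R^{*}}| \dz \lesssim \int_R g \dz .
\end{equation}
Summing over $R$, dividing by $|P|$ and using $g_P \leq 3^{n} g_{3P}$, we get
\begin{equation}
\label{eq:nonlocal}
u_P \leq u_{P+h} + C g_{3P}.
\end{equation}
Here $3P \supset Q$, because $P$ meets $Q$ and is larger than $Q$.

\subsection{Final estimate}
The averages $u_{Q^{*}}$ and $u_{P+h}$ are at most $Mu(y)$. Taking the supremum over $P$ in \eqref{eq:local} and \eqref{eq:nonlocal}, we find that
\[ Mu(x) \leq Mu(y) + 2g(x) + 2(Mv(x))^{2} + C \sup_{S \supset Q} g_S . \]
We average over $x \in Q$, use \eqref{eq:v}, and take the infimum over $y \in Q$. The result is
\begin{equation}
\label{eq:sharp}
\dashint_Q Mu \dx \leq \inf_Q Mu + C \sup_{S \supset Q} g_S .
\end{equation}
Thus \eqref{eq:lower} follows once we show that
\begin{equation}
\label{eq:g}
g_S \lesssim c_\alpha K r^{\alpha} \frac{\mu(9S)}{|9S|} \quad \text{for every cube } S \supset Q.
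\end{equation}

If $\alpha = 0$, then $g \leq K$ and \eqref{eq:g} is clear. Let $\alpha>0$ and $x \in S$. A cube $P \ni x$ with $\ell(P) \leq 4r$ is contained in $9S$, and $|x-z|_\infty < \ell(P)$ for all $z \in P$. By \eqref{eq:poincare}, the mean oscillation of $u$ over $P$ is at most $CK \ell(P)^{\alpha-n} \mu(P)$. Since $\alpha \leq n$, it follows that
\[ g(x) \lesssim K \int_{9S} k(x-z) \, \mathrm{d}\mu(z), \quad \text{where } k(w) = |w|_\infty^{\alpha-n} 1_{\{|w|_\infty < 4r\}}. \]
The integral of $k$ over $\Rn$ equals $n 2^{n} (4r)^{\alpha}/\alpha$. Integrating over $x \in S$ and applying Tonelli's theorem, we obtain \eqref{eq:g}, and hence \eqref{eq:lower}.

To deduce \eqref{eq:main}, observe that its left side is at most $2((Mu)_Q - \inf_Q Mu)$. Moreover, $\mu(S)/|S| \leq 2^{n} M\mu(z)$ for all $z \in S$, because $S$ lies in the cube with centre $z$ and side length $2\ell(S)$.
\end{proof}

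\begin{remark}
Inequality \eqref{eq:sharp}, with $g = M^{\sharp}_{4\ell(Q)}u$, was proved for every non-negative $u \in L^{1}_{loc}(\Rn)$, so it can be combined with any bound for the mean oscillations. For example, replace $\diam(P)^{\alpha}$ in \eqref{eq:poincare} by $\phi(\ell(P))$, where $\phi>0$ and $t^{-n}\phi(t)$ is non-increasing. Using $\phi(|w|_\infty)|w|_\infty^{-n}$ in the definition of $k$, we get the theorem with $\int_0^{4\ell(Q)} \phi(t) \, \mathrm{d}t/t$ in place of $c_\alpha \diam(Q)^{\alpha}$.
\end{remark}

\begin{remark}
The theorem also holds when $M$ is defined with balls. Given an admissible ball $B$ at $x$, let $P$ be the circumscribed cube. If $\ell(P) > r$, then \eqref{eq:shift} gives $u_B \leq u_{B+h} + Cg_{3P}$. If $\ell(P) \leq r$, we apply Lemma \ref{lemma:root} on $B$ and note that the mean oscillation over $B$ is at most $Cg(x)$. Finally, comparing $Q^{*}$ with its inscribed ball and using \eqref{eq:basic}, we see that $u_{Q^{*}} \leq Mu(y) + Cg_Q$. Hence \eqref{eq:sharp} remains valid, and the rest of the proof changes only by dimensional constants.
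\end{remark}

\begin{remark}
The factor $1/\alpha$ in \eqref{eq:main} has the optimal order as $\alpha \to 0$. To see this, let $\epsilon = e^{-1/\alpha}$ and
\[ u(x) = \epsilon^{-n} \max(1-|x|_\infty/\epsilon, 0), \qquad \mathrm{d}\mu = \epsilon^{-n} 1_{\{|x|_\infty<\epsilon\}} \dx . \]
The triangle inequality and the classical Poincar\'e inequality give
\[ \int_P |u-u_P| \dx \lesssim \min(1,\ell(P)/\epsilon) \, \mu(P) \leq e \, \ell(P)^{\alpha} \mu(P), \]
so \eqref{eq:poincare} holds with $K \lesssim 1$. Take $Q = (-1,1)^{n}$. On $Q \setminus \frac12 Q$ we have $Mu \leq M\mu \lesssim 1$. On the other hand, $Mu(x) \gtrsim |x|_\infty^{-n}$ for $|x|_\infty > \epsilon$, and so $(Mu)_Q \gtrsim \log(1/\epsilon) = 1/\alpha$. For small $\alpha$, the left side of \eqref{eq:main} is therefore $\gtrsim 1/\alpha$, while $K \diam(Q)^{\alpha} \inf_Q M\mu \lesssim 1$.
\end{remark}

If a real valued function $u$ satisfies \eqref{eq:poincare}, then $|u|$ satisfies it with constant $2K$. The applications of \eqref{eq:main} to Sobolev, $\BV$ and H\"older functions on $\Rn$ now follow as in \cite{Saari2019}, and we do not repeat them. We single out the case $\alpha = 0$, where we have recovered the bounded lower oscillation of $Mu$, for both versions of $M$, without using the John--Nirenberg inequality.

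\begin{corollary}[Bennett \cite{Bennett1982}; see \cite{Karagulyan2025} for the centred case]
Let $u \in \BMO$, and suppose that $Mu$ is finite at some point. Then $Mu \in L^{1}_{loc}(\Rn)$ and
\[ \dashint_Q Mu \dx - \inf_Q Mu \lesssim \lVert u \rVert_{\BMO} \]
for every cube $Q$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:lower} to $|u|$ with $\alpha = 0$. Local integrability follows by taking arbitrarily large cubes that contain a point where $Mu$ is finite.
\end{proof}

\section{The fractional maximal function}

For $0 \leq \beta \leq n$, define $M_\beta u$ and $M_\beta \mu$ by inserting the factor $\ell(P)^{\beta}$ in the suprema that define $Mu$ and $M\mu$. The following variant is outlined for the non-centred operator in \cite[Section 5]{Saari2019}. The estimates above give it for both operators.

\begin{corollary}
Let $u$, $\alpha$, $\mu$ and $K$ be as in Theorem \ref{thm:main}, and assume that $M_\beta u \in L^{1}_{loc}(\Rn)$. Then every cube $Q$ satisfies
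\[ \dashint_{Q} |M_\beta u-(M_\beta u)_Q| \dx \lesssim c_\alpha K \diam(Q)^{\alpha} \inf_{z \in Q} M_\beta \mu(z). \]
\end{corollary}

\begin{proof}
We keep the notation from the proof of Theorem \ref{thm:main} and multiply \eqref{eq:local} and \eqref{eq:nonlocal} by $\ell(P)^{\beta}$. In the local case $\ell(P) \leq r < \ell(Q^{*})$, and in the non-local case $\ell(P) = \ell(P+h)$. Hence the first term on the right is at most $M_\beta u(y)$ in both cases, and
\[ M_\beta u(x) \leq M_\beta u(y) + 2r^{\beta} \big( g(x) + (Mv(x))^{2} \big) + C \sup_{S \supset Q} \ell(S)^{\beta} g_S . \]
Averaging over $x \in Q$ and using \eqref{eq:v} and \eqref{eq:g}, we obtain
\[ \dashint_Q M_\beta u \dx - \inf_Q M_\beta u \lesssim c_\alpha K r^{\alpha} \sup_{S \supset Q} \ell(S)^{\beta} \frac{\mu(S)}{|S|}. \]
The claim follows from this in the same way as \eqref{eq:main} follows from \eqref{eq:lower}.
\end{proof}

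\end{document}
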